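# Hamiltonicity in almost single-exponential time in the independence number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Hamiltonian Path, Hamiltonian Cycle, Longest Path, Longest Cycle and Path Cover deterministically in time $2^{\alpha\log^{O(1)}\alpha}+n^{O(1)}$ on $n$-vertex undirected graphs with independence number $\alpha$. The best previous bound was doubly exponential, $2^{\alpha^{O(\alpha^2)}}n^{O(1)}$. We also give a kernel with $O(k^3)$ vertices for Hamiltonicity in graphs with $\alpha\le k$. Both results extend to linkages.

## 1. Introduction

Let $s_1,t_1,\dots,s_\ell,t_\ell$ be distinct vertices of a graph $G$, called *terminals*. A *linkage* is a family of disjoint paths $P_1,\dots,P_\ell$ in which $P_i$ joins $s_i$ to $t_i$. Hamiltonian-$\ell$-Linkage asks for a linkage covering $V(G)$.

### Previous results

Jedličková and Kratochvíl [7] solved Hamiltonian-$\ell$-Linkage in time $n^{f(k,\ell)}$ on graphs with $\alpha(G)<k$. Hence Hamiltonian Path and Hamiltonian Cycle are in XP when parameterized by $\alpha$.

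Fomin, Golovach, Sagunov and Simonov then proved fixed-parameter tractability, and the two works were merged in [6]. Theorem 2 of [6], which covers topological minor embeddings in general, gives the best bounds I know of:

- $2^{k^{O(k^2)}}n^{O(1)}$ for Hamiltonian and longest paths and cycles;
- $2^{(2\ell)^{O(k)}k^{O(k^2)}}n^{O(1)}$ for Hamiltonian and largest linkages.

I know of no previous polynomial kernel for this parameter.

### New results

**Theorem 1.** There is a deterministic algorithm that, given an $n$-vertex graph, $\ell\ge1$ terminal pairs and an integer $k\ge1$, runs in time
$$2^{O(k\ell^2\log^{45}(2k\ell))}+n^{O(1)}.$$
It outputs a linkage with the maximum number of vertices, or correctly reports that no linkage exists, or outputs an independent set of size $k+1$.

**Corollary 2.** Hamiltonian Path, Hamiltonian Cycle, Hamiltonian Connectedness, Longest Path, Longest Cycle and Path Cover can be solved deterministically in time $2^{O(\alpha\log^{45}(2\alpha))}+n^{O(1)}$. The algorithm need not know $\alpha=\alpha(G)$.

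**Theorem 3.** Given $k$ and an instance of Hamiltonian-$\ell$-Linkage with $\alpha(G)\le k$, one can compute in polynomial time an equivalent instance with $O(k^3\ell)$ vertices. For Hamiltonian Path, Hamiltonian Cycle and Path Cover, $O(k^3)$ vertices suffice.

The exponent 45 is not optimized. Improving Corollary 2 to $2^{O(\alpha^{1-\varepsilon})}n^{O(1)}$ would give time $2^{O(n^{1-\varepsilon})}$ on all graphs. That is far beyond the recently announced subexponential algorithms [5, 8]; the bound in [5] is $2^{O(n/\log^{1/2-\delta}n)}$. Whether time $2^{O(\alpha)}n^{O(1)}$ is possible remains open.

### Method and credits

We show that every linkage can be enlarged to one that is certified by a *sketch* on $k\ell^2\log^{O(1)}n$ vertices. After kernelization, the algorithm tries all sketches.

Removing small separators is the starting point of [6, 7]. The difficulty is that removing separators creates more path ends, which require higher connectivity and hence larger separators. The main new step (Section 5) stops this feedback. We compare separators with *local* independence numbers, pair off adjacent path ends, and bound the total cost by amortization.

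We also use several known ideas:

- the absorbing method [11], with an odd-cycle absorber of the kind used by Montgomery [10];
- extraction of a sublinear expander by maximizing a density, in the spirit of [9];
- short connectors for analysing vertex sampling [2] (see [3] for related sampling results);
- the Chvátal–Erdős exchange [4], as applied to linkages in [7];
- matching-based reduction rules, as in [1, 13].

Apart from standard matching theory, Menger's theorem and the Chernoff bound, the only external result needed is that of Thomas and Wollan [12]: *in a $10m$-connected graph, any $m$ pairs of distinct terminals have a linkage.*

## 2. Sketches

Write $\alpha(U)=\alpha(G[U])$. Let $N_Q(U)$ be the set of vertices of $Q\setminus U$ with a neighbour in $U$, and put $N_Q[U]=U\cup N_Q(U)$. Two sets are *separated* if they are disjoint and no edge joins them. We use the Chernoff bound $\Pr[Z\le\mu/2]\le e^{-\mu/8}$ for a binomial variable $Z$ with mean $\mu$.

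In Sections 2–5, $G$ has $n$ vertices, $\ell$ terminal pairs and $\alpha(G)\le k$. Put
$$\lambda=\max\{20,\lceil\log_2(n+1)\rceil\},\quad D=9\lambda^2,\quad a=3D^2,\quad b=\lambda a^2,\quad \rho=8\lambda b,$$
$$\Delta=2\lambda b^2,\qquad p=\frac1{2\ell(\lambda+2)\Delta},\qquad K=\frac{100\lambda}{p}.$$
Thus $K=O(\ell\lambda^{21})$ and $\ell,\rho\le K$.

An *absorber* for a vertex $v$ is a set $A\not\ni v$ with $|A|<a$ such that, for some distinct $x,y\in A$, both $G[A]$ and $G[A\cup\{v\}]$ have a Hamiltonian $x$–$y$ path. A *bundle at $v$* is the union of $\{v\}$ and $\lambda a$ pairwise disjoint absorbers for $v$. A bundle is connected and has at most $b$ vertices.

A set $Q\subseteq V(G)$ is *good* if it satisfies the following conditions.

- **(G1)** If $A,B\subseteq Q$ are separated, then $|Q\setminus(A\cup B)|\ge K^2\min\{\alpha(A),\alpha(B)\}$.
- **(G2)** Every independent $J\subseteq Q$ has $|N_Q(J)|\ge K^2|J|$.
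- **(G3)** If $S,Y\subseteq Q$ are disjoint, $S\ne\emptyset$ and $|Y|\le|S|$, then $Q\setminus Y$ contains a bundle at some vertex of $S$.

Introduce a formal edge $e_i=s_it_i$ for each $i$, distinct from all edges of $G$. A linkage then corresponds to disjoint cycles $C_i=P_i+e_i$, where cycles of length two are allowed. We call $i$ a *colour*.

A *sketch* consists of a vertex set $X$ and connected loopless multigraphs $\Gamma_1,\dots,\Gamma_\ell$. Each node of $\Gamma_i$ is a vertex of $X$ or a component of $G-X$. We require the following.

- **(S1)** $X$ contains the terminals, and every component of $G-X$ is good.
- **(S2)** Each vertex of $X$ belongs to at most one $\Gamma_i$ and has degree two there. A component may belong to several $\Gamma_i$, and has even degree in each.
- **(S3)** $\Gamma_i$ contains $e_i$. Every other edge either joins two vertices of $X$ that are adjacent in $G$, or joins a vertex $x\in X$ to a component $Q$. An edge of the second kind is a *port at $Q$* with *outer end* $x$.
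- **(S4)** Every set $W$ of ports of one colour at one component $Q$ satisfies $|N_Q(W)|\ge K|W|$. Here $N_Q(W)$ denotes the neighbourhood in $Q$ of the outer ends of $W$.

The *span* of a sketch consists of all vertices that are nodes of some $\Gamma_i$ or lie in a component that is such a node.

**Proposition 4.** The span of every sketch is the vertex set of a linkage.

**Proposition 5.** The vertex set of every linkage is contained in the span of a sketch with $|X|=O(kK^2\lambda^2)$.

## 3. Finding bundles

**Lemma 6.** Every set $U$ with $|U|\ge2\rho k$ has a nonempty subset $F$ that contains a bundle at each of its vertices.

*Proof.* Put $\gamma=1/\lambda$ and $f(x)=x^{1-\gamma}$. Choose a nonempty $F\subseteq U$ maximizing $\theta=f(|F|)/\alpha(F)$. Since $|U|^\gamma\le2$, we have $\theta\ge\rho$. Every $A\subseteq F$ satisfies $f(|A|)\le\theta\alpha(A)$, with equality for $A=F$.

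*Expansion.* For $v\in F$ we have $\alpha(F)\ge1+\alpha(F\setminus N_F[v])$. As $f$ is subadditive,
$$|N_F[v]|\ge f(|N_F[v]|)\ge f(|F|)-f(|F\setminus N_F[v]|)\ge\rho. \tag{1}$$

Let $A\subseteq F$ be nonempty. Put $x=|A|$, $y=|F\setminus N_F[A]|$ and $z=|N_F(A)|$, and suppose $x\le y$. Independence numbers add over separated sets, so
$$\frac{2^\gamma x+y}{(x+y)^\gamma}\le f(x)+f(y)\le f(x+y+z)\le\frac{x+y+z}{(x+y)^\gamma}.$$
Therefore
$$|N_F(A)|\ge(2^\gamma-1)|A|\ge |A|/(2\lambda). \tag{2}$$

*Short paths.* We claim that if $|Z|\le b$, then $G[F\setminus Z]$ is non-bipartite and has diameter at most $D$. It is non-bipartite because $|F|\ge\rho\alpha(F)$ gives $|F\setminus Z|>2\alpha(F)$.

For the diameter, take the balls of radius one about two vertices of $G[F\setminus Z]$. By (1), each has at least $\rho/2=4\lambda b$ vertices. While the balls are separated, increase the radius of the smaller ball $A$ by one. By (2), it gains at least $|A|/(2\lambda)-b\ge|A|/(4\lambda)$ vertices. Each ball is therefore enlarged at most $4\lambda^2$ times. The distance between the two vertices is at most $8\lambda^2+3\le D$, which proves the claim.

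*Absorbers.* Fix $v\in F$. We construct $\lambda a$ absorbers in turn. Each path or cycle below is found by the claim, avoiding all previously used vertices except its prescribed ends. There will never be more than $b$ vertices to avoid.

Take a shortest odd cycle avoiding $v$ and the earlier absorbers. It has at most $2D+1$ vertices. Join $v$ to two of its vertices by paths of length at most $D$. One of the two arcs between these vertices completes an odd cycle
$$v,c_0,c_1,\dots,c_{2m-1}$$
of length at most $4D$. Read indices modulo $2m$. For $1\le j<m$, join $c_j$ to $c_{-j}$ by a path $L_j$ of length at most $D$.

Let $A$ consist of the vertices $c_j$ and the vertices of the paths $L_j$. Then $|A|<4D+2D^2\le a$. The paths
$$c_0\,c_1\,L_1\,c_{-1}\,c_{-2}\,L_2\,c_2\,c_3\cdots c_m
\quad\text{and}\quad
c_0\,v\,c_{-1}\,L_1\,c_1\,c_2\,L_2\,c_{-2}\,c_{-3}\cdots c_m$$
span $A$ and $A\cup\{v\}$ respectively. So $A$ is an absorber for $v$. ∎

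**Lemma 7.** If $Q$ is good, one can choose a bundle $B_v\subseteq Q$ at each $v\in Q$ so that each $B_v$ meets $B_w$ for at most $\Delta$ vertices $w$.

*Proof.* Work in rounds. Let $U$ be the set of vertices not yet assigned a bundle. Choose a maximal family of disjoint bundles in $Q$ at vertices of $U$, assign them to those vertices, and let $Y$ be their union.

No vertex of $S=U\setminus Y$ has a bundle in $Q\setminus Y$. By (G3), $|S|\le|Y|$, so $|Y|\ge|U|/2$. Thus at least $|U|/(2b)$ vertices receive a bundle in this round.

After $2b\lambda$ rounds every vertex has a bundle. Each vertex lies in at most one bundle per round, so each bundle meets at most $2b^2\lambda=\Delta$ bundles. ∎

## 4. From sketches to linkages

Call $R\subseteq Q$ *linking* if the following holds for every $j\ge1$. Whenever $J_1,J_2\subseteq Q\setminus R$ are disjoint $j$-sets with independent union, there are $j$ disjoint $J_1$–$J_2$ paths with all internal vertices in $R$.

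**Lemma 8.** Let $Q$ be good, and let $R$ contain each vertex of $Q$ independently with probability $2p$. Then $R$ is linking with probability at least $1-2^{-5\lambda}$.

*Proof.* We may assume $R\supseteq R'\cup R''$, where $R'$ and $R''$ are independent $p$-random subsets of $Q$.

A *test* is a triple of disjoint sets $J_1,J_2,Y\subseteq Q$ such that $J_1\cup J_2$ is independent, $|J_1|=|J_2|\ge1$ and $|Y|\le|J_1|$. It is *passed* if $G[J_1\cup J_2\cup(R\setminus Y)]$ contains a $J_1$–$J_2$ path.

If every test is passed, then $R$ is linking. Otherwise, by Menger's theorem, some set $Z$ with $|Z|<j$ meets all $J_1$–$J_2$ paths in $G[J_1\cup J_2\cup R]$. Subsets of $J_1\setminus Z$ and $J_2\setminus Z$ of size $j-|Z\setminus R|$, together with $Y=Z\cap R$, then form a failed test.

By (G2) and the Chernoff bound, except with probability at most $\sum_{j\ge1}2^{\lambda j}e^{-12\lambda j}\le2^{-6\lambda}$,
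$$|N_Q(I)\cap R'|\ge\tfrac p2|N_Q(I)|\quad\text{for every independent }I\subseteq Q. \tag{3}$$
Fix $R'$ satisfying (3), and fix a test with $|J_1|=j$. Put
$$H=J_1\cup J_2\cup(R'\setminus Y),\qquad U=Q\setminus N_Q[H].$$
If $I$ is a maximal independent subset of $U$, then $N_Q(I)\cap R'\subseteq Y$. By (G2) and (3),
$$|U|\le|I|+|N_Q(I)|\le2|N_Q(I)|\le4j/p.$$

Consider a partition of $H$ into separated sets $H_1\supseteq J_1$ and $H_2\supseteq J_2$. Put $\sigma=\min\{\alpha(H_1),\alpha(H_2)\}\ge j$. A *connector* is a set of one or two vertices of $Q\setminus(H\cup Y)$ forming the interior of an $H_1$–$H_2$ path. Take a maximal family of disjoint connectors, with $m$ members and union $Z$. For $r=1,2$ let
$$A_r=N_Q[H_r]\setminus(Z\cup Y).$$
Then $H_r\subseteq A_r$ and $Q\setminus(A_1\cup A_2)=Z\cup Y\cup U$.

The sets $A_1,A_2$ are disjoint, since a common vertex would be another connector. An edge between them would therefore have both ends outside $H$, and would also be another connector. So they are separated, and (G1) gives $2m+j+4j/p\ge K^2\sigma$. Hence $m\ge K^2\sigma/4$. The probability that $R''$ contains no connector is at most
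$$(1-p^2)^m\le e^{-25\lambda\sigma}.$$

For a given $\sigma$, there are at most $2^{3\lambda\sigma}$ tests with $j\le\sigma$. Each has at most $2\cdot2^{\lambda\sigma}$ partitions with this value of $\sigma$, because one side is a union of at most $\sigma$ components of $G[H]$. So, except with probability at most
$$\sum_{\sigma\ge1}2^{4\lambda\sigma+1}e^{-25\lambda\sigma}\le2^{-6\lambda},$$
every partition of every test has a connector in $R''$.

In that event all tests are passed. Indeed, for a failed test, let $H_1$ be the part of $H$ reachable from $J_1$ in $G[J_1\cup J_2\cup(R\setminus Y)]$. Then the partition $(H_1,H\setminus H_1)$ has no connector in $R''$. ∎

**Proof of Proposition 4.** We replace the component nodes, one at a time, by their vertices. Throughout, each $\Gamma_i$ stays connected with even degrees, and each vertex of $G$ that is a node has degree two in exactly one $\Gamma_i$. At the end, the $\Gamma_i$ are disjoint cycles through the edges $e_i$ that cover exactly the span.

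Let $Q$ be the next component node. For each $\Gamma_i$ containing $Q$, cut an Euler tour at its visits to $Q$. Call the resulting trails *excursions*; each starts and ends with a port at $Q$. It suffices to join the excursions of each colour into one cyclic sequence, using disjoint paths that together cover $Q$. This leaves the ports at other components unchanged.

*Step 1: random layers.* For each colour, create one *port layer* and $\lambda+1$ *linking layers*. Independently assign each vertex of $Q$ to at most one layer, choosing each layer with probability $2p$. The union $R$ of all layers contains each vertex with probability $1/\Delta$. Take bundles $B_v$ from Lemma 7. With positive probability, all of the following hold.

1. Every linking layer is linking.
2. For each colour, every set $W$ of its ports at $Q$ has at least $|W|$ neighbours in its port layer.
3. For each $v\in Q$, fewer than $\lambda$ vertices $w\in R$ have $B_w\cap B_v\ne\emptyset$.

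To see this, note that there are at most $2^{2\lambda}$ layers. A linking layer fails with probability at most $2^{-5\lambda}$ by Lemma 8. By (S4) and the Chernoff bound, a port layer fails with probability at most $\sum_{j\ge1}(2n)^je^{-25\lambda j}\le2^{-5\lambda}$. Property 3 fails with probability at most $n\binom\Delta\lambda\Delta^{-\lambda}\le2^\lambda/\lambda!<1/2$. Fix layers with all three properties.

*Step 2: absorbers.* Greedily choose absorbers $A_v\subseteq B_v$ for all $v\in R$, disjoint from each other and from $R$. This is possible because, by property 3, the set $R$ and the earlier choices occupy fewer than $\lambda a$ vertices of $B_v$.

*Step 3: strands.* By property 2 and Hall's theorem, the ports at $Q$ can be given distinct neighbours in their port layers. Extend each excursion at both ends to these neighbours. We treat the result as a path with two ends in $Q$ and call it a *strand* of its colour.

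Choose one colour present at $Q$ and give it the following further strands:

- for each $v\in R$, the Hamiltonian path of $G[A_v]$ from the definition of an absorber;
- each vertex of $Q\setminus(R\cup\bigcup_{v\in R}A_v)$, as a one-vertex path.

The strands cover $Q\setminus R$ and avoid all linking layers.

*Step 4: joining.* While two distinct strands of the same colour have adjacent ends, join them by that edge. Afterwards, ends of distinct strands of the same colour are non-adjacent. This remains true under further joins.

If a colour has $m\ge2$ strands, choose one end from each of $2\lfloor m/2\rfloor$ of them. Split this independent set into equal halves and join the halves through an unused linking layer of that colour. This leaves $\lceil m/2\rceil$ strands. After at most $\lambda$ rounds, one strand remains. It contains an excursion, so its ends are distinct. Close it by an edge if its ends are adjacent, and through the last linking layer otherwise.

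Finally, for each $v\in R$ that is still uncovered, replace the path through $A_v$ by the path through $A_v\cup\{v\}$ with the same ends. Every vertex of $Q$ is now covered exactly once. ∎

## 5. From linkages to small sketches

We prove Proposition 5. Fix a linkage, with cycles $C_i=P_i+e_i$. The following process is an existence argument and is not run by the algorithm.

### The state

We maintain a set $X$ containing the terminals, and a partition of $V(G)\setminus X$ into pairwise separated *pieces*. Empty pieces are discarded.

In this section, a *port* of colour $i$ at a piece $Q$ is an edge $xq$ of $C_i$ with *outer end* $x\in X$ and *inner end* $q\in Q$. Some ports are grouped into disjoint *pairs*. The two ports of a pair have the same colour, are at the same piece, and have outer ends adjacent in $G$. Every unpaired port is labelled *fresh* or *stale*. To *dissolve* a pair is to make both its ports unpaired and stale.

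The multigraph $\Gamma_i$ has as nodes the vertices of $X\cap V(C_i)$ and the pieces meeting $C_i$. Its edges are:

- the edges of $C_i$ inside $X$;
- an edge $xx'$ for each pair $\{xq,x'q'\}$ of colour $i$;
- an edge $xQ$ for each unpaired port $xq$ of colour $i$ at $Q$.

In $\Gamma_i$, vertices of $X$ have degree two and pieces have even degree. Dissolving a pair replaces an edge $xx'$ by the path $xQx'$, so it can only merge components. With all pairs dissolved, $\Gamma_i$ is obtained from $C_i$ by identifying vertices and dropping loops, so it is connected. Consequently, if $\Gamma_i$ is disconnected, dissolving some single pair reduces its number of components.

Suppose $\Gamma_i$ is connected. Two unpaired ports of colour $i$ at $Q$ are *mates* if they are the only edges between $Q$ and some component of $\Gamma_i-Q$. A port has at most one mate. Every component of $\Gamma_i-Q$ sends a positive even number of edges to $Q$. This gives:

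> **(∗)** Removing two ports at $Q$ that are not mates leaves $\Gamma_i$ connected.

To *delete* a vertex $v\notin X$, first dissolve all pairs containing a port with inner end $v$, and then move $v$ into $X$. Any new ports have outer end $v$. They are stale, except in rule R2 below.

### The rules

Initially $X$ is the set of terminals, $V(G)\setminus X$ is one piece, and all ports are stale. Repeatedly apply the first applicable rule.

- **R1.** If some $\Gamma_i$ is disconnected, dissolve a pair so as to reduce its number of components.
- **R2.** If a port is stale, delete its inner end. Any port so created is fresh.
- **R3.** If two fresh ports can form a pair while their $\Gamma_i$ stays connected, pair them.
- **R4.** If a piece $Q$ violates (G1) with sets $A,B$, where $\alpha(A)\le\alpha(B)$, delete $Q\setminus(A\cup B)$. Dissolve all pairs containing a port with inner end in $A$, and make every port with inner end in $A$ stale. Replace the piece by the two pieces $A$ and $B$.
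- **R5.** If a piece $Q$ violates (G2) with $J$, delete $N_Q[J]$.
- **R6.** If a piece violates (G3) with $S,Y$, delete $S\cup Y$.
- **R7.** If a set $W$ of unpaired ports of one colour at $Q$ has $|N_Q(W)|<K|W|$, delete $N_Q(W)$ and the inner ends of all mates of ports in $W$.

Suppose no rule applies. Then all pieces are good. By (G1) they are connected, so they are the components of $G-X$. Since R1 and R7 do not apply, we have a sketch, and its span contains every $C_i$. It remains to bound $|X|$ and prove termination. The following estimates hold for every finite initial part of the process.

### Deletions outside R2

*Rule R4.* The quantity $\sum_Q\alpha(Q)\log_2\alpha(Q)$, summed over pieces, is nonnegative. It starts at no more than $k\lambda$ and never increases. In R4 we have $\alpha(A)+\alpha(B)\le\alpha(Q)$ and $1\le\alpha(A)\le\alpha(Q)/2$. So the quantity drops by at least $\alpha(A)$, and
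$$\sum_{\text{applications of R4}}\alpha(A)\le k\lambda. \tag{4}$$
Thus R4 is applied at most $k\lambda$ times and deletes at most $K^2k\lambda$ vertices.

*Rule R5.* The quantity $\sum_Q\alpha(Q)\le k$ never increases, and R5 reduces it by at least $|J|$. So R5 deletes at most $(K^2+1)k$ vertices.

*Rule R6.* Let $(S_1,Y_1),(S_2,Y_2),\dots$ be the successive violations. All these sets are pairwise disjoint. Suppose $\sum|S_j|\ge2\rho k$, and take $F\subseteq\bigcup S_j$ from Lemma 6. Let $j$ be the first index with $F\cap S_j\ne\emptyset$, and let $v\in F\cap S_j$.

Just before the $j$th application of R6, the set $F$ avoids $X\cup Y_j$. It contains a bundle at $v$, which is connected and hence lies in the piece of $v$. This contradicts the choice of $(S_j,Y_j)$. So R6 deletes at most $4\rho k$ vertices.

*Rule R7.* Let $O_i(Q)$ be the set of outer ends of fresh ports of colour $i$ at $Q$, and put
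$$\Psi=\sum_{i=1}^{\ell}\sum_Q\alpha\bigl(Q\cup O_i(Q)\bigr).$$
Initially $\Psi\le\ell k$. A fresh port is created only when its outer end moves from $Q$ into $X$. So deletions, pairings and dissolutions never enlarge $Q\cup O_i(Q)$. The split in R4 increases $\Psi$ by at most $\ell\alpha(A)$, because $A$ has no fresh ports. By (4), the total increase of $\Psi$ is at most $\ell k\lambda$.

We claim that R7 decreases $\Psi$ by at least $|W|/2$. Let $i$ be the colour of $W$. As R1–R3 do not apply, $\Gamma_i$ is connected and all unpaired ports are fresh. By (∗), two unpaired ports of colour $i$ at $Q$ with adjacent outer ends must be mates, since otherwise R3 would apply. Two such ports with the same outer end are also mates, since that end has degree two.

Choose $W'\subseteq W$ with $|W'|\ge|W|/2$ containing no two mates. Its outer ends form an independent set $J\subseteq O_i(Q)$ of size $|W'|$. Rule R7 deletes $N_Q(J)$, destroys the ports in $W'$ and their mates, and creates no fresh port. The new set $Q\cup O_i(Q)$ is therefore a subset of the old one that is separated from $J$. Its independence number is smaller by at least $|J|$, which proves the claim.

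It follows that $\sum|W|\le2\ell k(\lambda+1)$ over all applications of R7. Each application deletes at most $(K+1)|W|$ vertices.

Let $d$ be $2\ell$ plus the number of vertices deleted by R4–R7. Since $\ell,\rho\le K$, we have shown
$$d=O(kK^2\lambda). \tag{5}$$

### Deletions by R2

Put a token on each port. Deleting a vertex outside the cycles changes no port. Deleting a vertex $v$ of $C_i$ has one of three effects, after the preliminary dissolutions.

- **No port has inner end $v$.** Two ports appear and receive new tokens. In $\Gamma_i$, the new node $v$ is attached to its former piece.
- **One port has inner end $v$.** The port and its token move one step along $C_i$. In $\Gamma_i$, an edge is subdivided.
- **Two ports have inner end $v$.** Both ports and their tokens disappear. We call this deletion *closing*. In $\Gamma_i$, the node $v$ is split off its piece, which adds at most one component.

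The first case never occurs in R2. Hence at most $2d$ tokens are ever created, and at most $d$ deletions are closing.

The piece containing the inner end of a token's port only shrinks over time. Its independence number at least halves whenever the token falls on side $A$ in R4. So this happens at most $\lambda$ times per token, and at most $2d\lambda$ times in total.

We can now count dissolutions.

- A deletion dissolves at most two pairs. A non-closing deletion in R2 dissolves none, since its only port is stale. So deletions cause at most $4d$ dissolutions.
- The splits in R4 cause at most $2d\lambda$ dissolutions.
- The total number of components of the $\Gamma_i$ increases only in closing deletions, by at most one, and in splits, by at most $\ell$. So R1 is applied at most $d+\ell k\lambda$ times.

A port becomes stale only by being created outside R2, by falling on side $A$ in R4, or through a dissolution. This happens $O(d\lambda+\ell k\lambda)$ times altogether. Every application of R2 destroys a stale port. With (5), we obtain
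$$|X|\le d+O(d\lambda+\ell k\lambda)=O(kK^2\lambda^2).$$

We have bounded the number of applications of every rule except R3, and R3 cannot be applied indefinitely in succession. So the process terminates, and Proposition 5 follows. ∎

## 6. Reducing the number of vertices

**Lemma 9.** Let $Q$ contain no terminal, let $G[Q]$ be $\kappa$-connected, and let $G^+$ be obtained by making $Q$ a clique. Let $\mathcal P$ be a linkage in $G^+$.

**(a)** If $\alpha(G)\le k$ and $\kappa\ge10k\ell$, then $G$ has a linkage covering $V(\mathcal P)$.

**(b)** If $\kappa\ge10k^2\ell$, then in polynomial time we can find such a linkage or an independent set of size $k+1$ in $G$.

*Proof.* (a) Orient the paths. An *exit* is a path edge $qx$ directed from $q\in Q$ to $x\notin Q$. Suppose one path has exits $qx$ and $q'x'$, in this order, with $xx'\in E(G)$. Replace them by $qq'$ and $xx'$, reversing the intervening subpath. This reduces the number of path edges between $Q$ and its complement.

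When no such exchange remains, the outer ends of the exits of each path are independent. Hence the linkage has at most $k\ell$ *visits*, that is, maximal subpaths in $Q$. If every visit is a single vertex, the linkage lies in $G$ and we are done.

Otherwise let $m\ge1$ be the number of nontrivial visits. Removing the single-vertex visits from $G[Q]$ leaves a $10m$-connected graph. By [12], we can replace the nontrivial visits by disjoint paths in that graph with the same ends. We obtain a linkage $\mathcal P'$ in $G$ that covers $V(\mathcal P)\setminus Q$ and uses an edge of $G[Q]$.

We enlarge $\mathcal P'$ until it covers $Q$. Let $U$ be a component of $G[Q]-V(\mathcal P')$. There are two cases.

- If $N_Q(U)=Q\cap V(\mathcal P')$, replace an edge of $\mathcal P'$ inside $Q$ by a path through $U$.
- Otherwise $N_Q(U)$ is a vertex cut of $G[Q]$, so it has more than $k\ell$ vertices. Some path contains $k+1$ of them, and two of these, $u$ and $w$, have adjacent successors $u^+$ and $w^+$. Replace $uu^+$ and $ww^+$ by $u^+w^+$ and a $u$–$w$ path through $U$.

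In both cases the vertex set grows and the linkage still uses an edge inside $Q$.

(b) Follow the same proof, but replace the nontrivial visits greedily by shortest paths in $G[Q]$. Each path avoids the earlier replacements and the ends of all other visits. An induced path with more than $2k$ vertices yields an independent set of size $k+1$. If no such path occurs, we always avoid at most $2k^2\ell<\kappa$ vertices, so the next path exists. Each other use of $\alpha(G)\le k$ either succeeds or exhibits an independent set of size $k+1$. ∎

We now allow positive integer vertex weights. The weight of a linkage is the total weight of its vertices.

**Lemma 10.** Let $X$ contain the terminals. Let $Q$ be a component of $G-X$ that is a clique of more than $2|X|$ vertices, all of weight one. In polynomial time we can find $U\subseteq Q$ with $|Q\setminus U|\le2|X|$ such that the following operation preserves the existence and the maximum weight of a linkage: replace $U$ by one vertex $z$ of weight $|U|$, adjacent exactly to $Q\setminus U$. Linkages of the new graph can be lifted in polynomial time with the same weight.

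*Proof.* Take a maximum matching in the bipartite adjacency graph between $Q$ and two copies of $X$. Let $U$ be the set of unmatched vertices of $Q$. Let $Q_0\supseteq U$ be the set of vertices of $Q$ reachable from $U$ by alternating paths, and put $X_0=N_X(Q_0)$. By maximality, both copies of each $x\in X_0$ are matched into $Q_0\setminus U$. So $x$ has two private partners there.

To lift a linkage, replace $z$, if it is used, by a path through all of $U$.

Conversely, take a linkage of the old graph. If it avoids $U$, keep it. Otherwise, redirect each linkage edge between $x\in X_0$ and $Q$ to its own private partner of $x$. The linkage edges between $X\setminus X_0$ and $Q$ end outside $Q_0$ and are kept. Replace each visit to $Q$ by the edge between its two new ends, or by one vertex if they coincide. The new visits are disjoint.

The new ends coincide only if the old visit was a single vertex outside $Q_0$. A visit that met $U$ therefore becomes an edge. Insert all unused vertices of the clique $(Q\setminus U)\cup\{z\}$ into that edge. The weight has not decreased. ∎

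**The reduction with parameter $\kappa$.** Give all vertices weight one, and let $X$ be the set of terminals.

1. While a component of $G-X$ has a vertex cut of size less than $\kappa$, add that cut to $X$. If there are ever more than $k$ components, stop and output an independent set of size $k+1$.
2. Every component is now complete or $\kappa$-connected. Make each one a clique, obtaining $G^+$.
3. Apply Lemma 10 to every component with more than $2|X|$ vertices, obtaining a weighted graph $G'$.

Each cut in step 1 increases the number of components, so $|X|\le2\ell+k\kappa$. The reduction takes polynomial time, preserves total weight, and gives
$$|V(G')|\le|X|+k(2|X|+1)=O(k\ell+k^2\kappa). \tag{6}$$

## 7. Proofs of the main results

**Proof of Theorem 1.** Run the reduction with $\kappa=10k^2\ell$. Unless it returns an independent set, $G'$ has $N=O(k^4\ell)$ vertices.

In time $N^{O(k)}$, search for an independent set of size $k+1$ among the original vertices of $G'$. Such a set is independent in $G$, and we output it. Otherwise $\alpha(G')\le2k$, because $G'$ has at most $k$ new vertices.

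Apply Sections 2–5 to $G'$ with $2k$ in place of $k$. Now $\lambda=O(\log(2k\ell))$. Let
$$h=c\,kK^2\lambda^2=O(k\ell^2\lambda^{44})$$
for a sufficiently large absolute constant $c$. By Propositions 4 and 5, $G'$ has a linkage exactly when it has a sketch with $|X|\le h$. Moreover, a heaviest span of such a sketch is the vertex set of a heaviest linkage.

There are $2^{O(h\lambda)}$ candidate sketches: choose $X$, and for each used vertex of $X$ choose its colour and its two incident edges. Each candidate can be checked in time $2^{O(h\lambda)}$, as follows.

- Independent sets can be enumerated in time $N^{O(k)}$. This checks (G2) and computes independence numbers.
- A violation of (G1) is specified by fewer than $2kK^2$ removed vertices and a bipartition of the at most $2k$ remaining components.
- By Lemma 6, a violation of (G3) has $|Y|\le|S|<4\rho k$. The existence of a bundle can be tested in time $N^{O(b)}$.
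- Condition (S4) concerns subsets of at most $2h$ ports. The other conditions take polynomial time.

We thus find the vertex set of a heaviest linkage in $G'$, or learn that there is none, in time $2^{O(k\ell^2\lambda^{45})}$ up to a factor polynomial in $n$.

The same procedure decides whether an induced subgraph of $G'$ has a spanning linkage for given terminals. So self-reduction recovers the paths. Within the chosen vertex set, try each possible successor $v$ of $s_1$, delete $s_1$, and make $v$ the new terminal. If $v=t_1$, delete that pair instead. Keep a successful choice and repeat. This takes polynomially many calls.

If $G'$ has no linkage, then neither does $G^+$ or its subgraph $G$. Otherwise, Lemma 10 lifts our linkage to a largest linkage of $G^+$. Undo the clique completions one at a time using Lemma 9(b). We obtain an independent set of size $k+1$ in $G$, or a linkage of $G$ with at least as many vertices. The latter is optimal because $G\subseteq G^+$.

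Finally, the inequality $xy\le x^2+y^2$ turns polynomial factors in $n$ into the stated additive term. ∎

**Proof of Corollary 2.** Run Theorem 1 with $\ell=1$ for $k=1,2,\dots$ until it returns something other than an independent set. This happens by $k=\alpha$. Hence we can find a longest path between two given vertices in the claimed time. Trying all pairs solves the Hamiltonian path, Hamiltonian connectedness and longest path problems.

The other problems follow from two constructions, neither of which changes $\alpha$.

- Given a vertex $s$, add a vertex $t$ adjacent to $s$ and to all its neighbours. For $m\ge3$, cycles of length $m$ through $s$ correspond to $s$–$t$ paths with $m+1$ vertices. Try every $s$ for Longest Cycle, and any one $s$ for Hamiltonian Cycle.
- Given $1\le r\le n$, add $r+1$ universal vertices and call two of them $s$ and $t$. The new graph has a Hamiltonian $s$–$t$ path exactly when $G$ can be covered by at most $r$ disjoint paths. ∎

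**Proof of Theorem 3.** Run the reduction with $\kappa=10k\ell$. Adding edges does not increase $\alpha$, so repeated use of Lemma 9(a) shows that $G$ has a spanning linkage exactly when $G^+$ does. Weights are positive and total weight is preserved, so by Lemma 10 this holds exactly when $G'$ has a spanning linkage. Discard the weights. By (6), $G'$ has $O(k^3\ell)$ vertices.

The two constructions above reduce Hamiltonian Cycle, Hamiltonian Path and the decision version of Path Cover to one instance with $\ell=1$. To return to Hamiltonian Cycle, add a vertex adjacent only to $s$ and $t$. To return to Hamiltonian Path, or to Path Cover with one path, attach a pendant vertex to each of $s$ and $t$. ∎
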